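\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\ab{\mathsf{a}}
\newcommand\pp{\mathsf{p}}
\newcommand\qq{\mathsf{q}}
\newcommand\AND{\quad\text{and}\quad}
\newcommand\bd{\partial}
\newcommand\dist{\mathsf{d}}
\newcommand\Ex{\mathsf{E}}
\newcommand\Prob{\mathsf{Pr}}
\newcommand\Hb{\mathbb H}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\DD{\mathbb D}
\newcommand\Ac{\mathcal A}
\newcommand\Ec{\mathcal E}
\newcommand\Ic{\mathcal I}
\newcommand\Pc{\mathcal P}
\newcommand\Wc{\mathcal W}
\newcommand\im{\mathfrak{i}\,}
\newcommand\Lap{\mathfrak L}
\newcommand\la{\lambda}
\newcommand\ep{\varepsilon}
\newcommand\of{\mathfrak{o}}
\newcommand\Sol{\mathsf{Sol}}
\newcommand\wh{\widehat}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
 {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
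\newtheoremstyle{mydef}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
 {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}
\newtheorem{cor}[equation]{Corollary.}
\theoremstyle{mydef}
\newtheorem{rmk}[equation]{Remark.}

\begin{document}
\title{Eigenfunctions of arbitrary sign and growth on $\Sol(\pp,\qq)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brofferio, Salvatori and Woess proved that a positive eigenfunction of the
Laplacian with vertical drift on $\Sol(\pp,\qq)$ is a sum of two Poisson
integrals, one from each of the underlying hyperbolic planes. We extend this
to all eigenfunctions and all complex eigenvalues, with no assumption on sign
or growth. Each of the two boundary measures is replaced by an entire family
of hyperfunctions, parametrised by the horizontal coordinate of the other
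plane. Outside the interior of the $L^2$-spectrum, exponential growth
corresponds exactly to polynomial families of distributions, and we find the
sharp growth rates that bound their degrees. In particular, the original
splitting persists when positivity is weakened to a lower bound of
exponential size, and we determine the optimal such bound.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

For $\pp,\qq>0$, the group $\Sol=\Sol(\pp,\qq)$ is $\R^3$ with the
multiplication and left invariant metric
$$
\begin{gathered}
(a,b,c)\cdot(x,y,z)=(e^{\pp c}x+a,\;e^{-\qq c}y+b,\;c+z)\,,\\
ds^2=e^{-2\pp z}dx^2+e^{2\qq z}dy^2+dz^2\,.
\end{gathered}
$$
Throughout, $r$ is the distance of $(x,y,z)$ from the origin $\of$.
Let $\Hb(\pp)$ be the hyperbolic plane $\R^2$ with metric
$e^{-2\pp z}dx^2+dz^2$. Sending $(x,y,z)$ to $(x,z)$ and to $(y,-z)$ exhibits
$\Sol$ as the horocyclic product of $\Hb(\pp)$ and $\Hb(\qq)$. Our aim is to
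describe all complex valued solutions of $\Lap_\ab h=\la h$, where
$\ab\in\R$, $\la\in\C$ and
$$
\Lap_\ab=\tfrac12\bigl(e^{2\pp z}\bd_x^2+e^{-2\qq z}\bd_y^2+\bd_z^2\bigr)
+\ab\,\bd_z\,.
$$
We call them \emph{$\la$-eigenfunctions.} For $\ab=(\qq-\pp)/2$, the operator
is half the Laplace--Beltrami operator. We put
$$
\la_{\min}=-\ab^2/2\AND \nu=\sqrt{\ab^2+2\la}\,,\quad \Re\nu\ge0\,.
$$

The positive solutions were determined by {\sc Brofferio, Salvatori and
Woess}~\cite[\S6]{BSW}. For $\la\ge\la_{\min}$, each of them splits as
\begin{equation}\label{eq:split}
h(x,y,z)=h_1(x,z)+h_2(y,-z)\,,
\end{equation}
where $h_1$ and $h_2$ are non-negative eigenfunctions of the projected
operators on $\Hb(\pp)$ and $\Hb(\qq)$. The summands are thus Poisson
integrals of measures, and the minimal eigenfunctions are lifted Poisson
kernels. The same phenomenon was found for Diestel--Leader graphs by
{\sc Woess}~\cite{Wo} and {\sc Brofferio and Woess}~\cite{BW}, and for
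treebolic space by {\sc Bendikov, Saloff-Coste, Salvatori and
Woess}~\cite{BSSW}. All these results concern positive functions.

On a single hyperbolic plane, positivity is not needed.
{\sc Helgason}~\cite{He} showed that every eigenfunction is the Poisson
transform of a hyperfunction on the boundary circle; see \cite{K6} for
general symmetric spaces. By {\sc Lewis}~\cite{Le}, exponential growth
corresponds to distributions. On $\Sol$, however, \eqref{eq:split} fails in
general, as the harmonic function $xy$ shows. Further explicit solutions for
$\pp=\qq$ occur in the work of {\sc Bolsinov, Dullin and Veselov}~\cite{BDV}
and of {\sc Gudmundsson and Siffert}~\cite{GS}. We know of no earlier
description of the full eigenspaces, or of the growth conditions under which
\eqref{eq:split} holds.

After the preparations of \S\ref{sect:basic}, we use Brownian motion in
\S\ref{sect:split} to find what remains of \eqref{eq:split} without any
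hypothesis. For every $\la\in\C$, every $\la$-eigenfunction is the sum of one
that is \emph{entire} in $y$ and one that is \emph{entire} in $x$.

In \S\ref{sect:poisson} this leads to the counterpart of Helgason's theorem
(Theorem \ref{thm:helgason}). The $\la$-eigenfunctions are precisely the sums
\begin{equation}\label{eq:rep}
\sum_{k=0}^\infty\bigl\langle T_1^{(2k)}(y),P_k\bigl((x,z),\cdot\bigr)\bigr\rangle
+\sum_{k=0}^\infty\bigl\langle T_2^{(2k)}(x),Q_k\bigl((y,-z),\cdot\bigr)\bigr\rangle,
\end{equation}
where $T_1$ and $T_2$ are entire functions whose values are hyperfunctions on
the circle. Here $P_0$ and $Q_0$ are the Poisson kernels of the two planes,
and the other kernels are given by a recursion. We also describe the
non-uniqueness of $(T_1,T_2)$. The positive eigenfunctions arise when $T_1$
and $T_2$ are constant and their values are positive measures.

For $\la\notin(-\infty,\la_{\min})$, we show in \S\ref{sect:exp} that $h$
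grows at most exponentially in $r$ if and only if $T_1$ and $T_2$ can be
taken to be polynomials with distributions as coefficients. This is false for
every real $\la<\la_{\min}$.

In \S\ref{sect:main} we obtain the sharp relation between growth and the
degrees of these polynomials (Theorem \ref{thm:main}). Its simplest case says
that for $\la\ge\la_{\min}$, a real eigenfunction splits as in
\eqref{eq:split} as soon as
$$
e^{\ab z}h\ge-o\bigl(e^{(\nu+\min\{\pp,\qq\})\,r}\bigr)\quad\text{as }r\to\infty\,.
$$
If $\nu=0$ and $\pp\ne\qq$, the bound may be multiplied by $r$. With this
proviso, the statement always becomes false when $o$ is replaced by $O$.

\section{Basic facts}\label{sect:basic}

We first remove the drift. Let $\Delta=2\Lap_0$ and
$M=\nu^2-e^{2\pp z}\bd_x^2-e^{-2\qq z}\bd_y^2$. Then $h$ is a
$\la$-eigenfunction if and only if $u=e^{\ab z}h$ belongs to
$$
\Ec=\{u:\Delta u=\nu^2u\}=\{u:\bd_z^2u=Mu\}\,.
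$$
The letters $h$ and $u$ will always be related in this way. The functions in
$\Ec$ are real analytic by ellipticity, and $\bd_x$, $\bd_y$ preserve $\Ec$.
The condition $\la\notin(-\infty,\la_{\min})$ means that $\Re\nu>0$ or
$\nu=0$. The \emph{flip} $(x,y,z)\mapsto(y,x,-z)$ is an isometry onto
$\Sol(\qq,\pp)$ which changes $\ab$ into $-\ab$ and preserves $\nu$.
The value of a constant $C$ may change from line to line.

\begin{lem}\label{lem:metric}
\emph{(i)} The distance $r_1$ of $(x,z)$ from $(0,0)$ in $\Hb(\pp)$ satisfies
$$
r_1\le r\le r_1+1+\tfrac2\qq\log(1+|y|)\AND
r_1\le|z|+1+\tfrac2\pp\log(1+|x|)\,.
$$
\emph{(ii)} We can write $r=H_++H_-+E$ with non-negative terms, such that
$$
-H_-\le z\le H_+\,,\quad |x|\le(\tfrac1\pp+E)e^{\pp H_+}\,,\quad
|y|\le(\tfrac1\qq+E)e^{\qq H_-}\,.
$$
In particular, $|z|\le r$, $|x|\le e^{\pp r}/\pp$ and $|y|\le e^{\qq r}/\qq$.
\end{lem}

\begin{proof}
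(i) The projection does not increase lengths. From $\of$, descend to the
height $-\frac1\qq\log(1+|y|)$, adjust the second coordinate, and return to
height $0$. Then continue in the copy of $\Hb(\pp)$ through $(0,y,0)$. This
bounds $r$, and $r_1$ is bounded in the same way.

(ii) Let $[-H_-,H_+]$ be the range of the height $z(t)$ along a minimising
geodesic from $\of$ with unit speed. As $|\dot z|\le1$, we have
$\int_0^rg(z(t))\,dt\ge\int_{-H_-}^{H_+}g(s)\,ds$ for continuous $g\ge0$.
The choice $g=1$ shows that $E\ge0$. The choice $g(s)=e^{\pp H_+}-e^{\pp s}$
gives $|x|\le\int_0^re^{\pp z(t)}dt\le(\frac1\pp+E)e^{\pp H_+}$. For $y$,
apply the flip.
\end{proof}

A function has \emph{exponential growth} if it is bounded by $Ce^{Cr}$. By
the lemma, it is equivalent to require a bound $Ce^{C|z|}(1+|x|+|y|)^C$.
If $u\in\Ec$ has exponential growth, then so do all its partial derivatives.
Indeed, by left invariance and interior estimates,
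$|e^{(j\pp-k\qq)z}\bd_x^j\bd_y^k\bd_z^lu|$ is at most $C_{j,k,l}$ times the
supremum of $|u|$ on the surrounding unit ball.

We call a function of real and complex variables \emph{regular} if it is
continuous, and holomorphic in the complex variables. Consider
$$
\begin{gathered}
\Omega_0=\C^2\times\R\,,\qquad
\Omega_1=\{(x,y,z)\in\Omega_0:|\Im x|<e^{\pp z}/\pp\}\,,\\
\Omega_2=\{(x,y,z)\in\Omega_0:|\Im y|<e^{-\qq z}/\qq\}\,.
\end{gathered}
$$
Let $\Ac_i$ consist of the functions on $\Sol$ with a regular extension to
$\Omega_i$, and put $\Ec_i=\Ec\cap\Ac_i$. These spaces are invariant under
left translations. The next lemma is the familiar logarithmic convexity of
domains of convergence.

\begin{lem}\label{lem:cross}
Let two functions be holomorphic and bounded by $C$ on
$\{|x|<\delta,\,|y|<\rho\}$ and on $\{|x|<\rho,\,|y|<\delta\}$, respectively.
If they agree at the real points near $(0,0)$, then their common Taylor
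coefficients satisfy $|c_{jk}|\le C(\delta\rho)^{-(j+k)/2}$. In particular,
$\Ac_1\cap\Ac_2=\Ac_0$.
\end{lem}

\begin{proof}
Take the geometric mean of the two Cauchy estimates. For the last statement,
keep $z$ in a compact interval, fix a small $\delta$, and let $\rho$ be
arbitrarily large.
\end{proof}

Let $\DD$ be the unit disk and $S\subset\C$ an open horizontal strip. We
shall use three Volterra operators, with integration along segments:
\begin{align}
\Ic F(z)&=\int_0^z(z-t)F(t)\,dt&&\text{on }X=\R\,,\tag{a}\\
\Ic F(\zeta,\zeta')&=\int_0^\zeta\!\!\int_0^{\zeta'}F(t,t')\,dt'\,dt
&&\text{on }X=\DD^2\,,\tag{b}\\
\Ic F(s,s')&=\int_{s'}^s\!\int_t^{s'}F(t,t')\,dt'\,dt&&\text{on }X=S^2\,.\tag{c}
\end{align}
They are right inverses of $\bd_z^2$, $\bd_\zeta\bd_{\zeta'}$ and
$\bd_s\bd_{s'}$. In (c), $\Ic F$ vanishes to second order on the diagonal.
Let $Q\subset X$ be a centred compact interval, a centred closed bidisk, or
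the square of a compact convex set, respectively. For regular $c_j$ and $F$,
the supremum norms on $Q$ satisfy
\begin{equation}\label{eq:words}
\|\Ic c_1\Ic c_2\cdots\Ic c_lF\|\le
\frac{C_Q^{\,l}}{(l!)^2}\,\|c_1\|\cdots\|c_l\|\,\|F\|\,.
\end{equation}
Indeed, induction gives this pointwise with the factors $|z|^{2l}/(2l)!$,
$|\zeta\zeta'|^l/(l!)^2$ and $|s-s'|^{2l}/(2l)!$, respectively.

\begin{lem}\label{lem:volterra}
Let $D$ be a differential operator of order at most $2$ in $v\in\C^d$ whose
coefficients are regular functions on $X$. In each of the three cases,
$1-\Ic D$ is bijective on the regular functions on $X\times\C^d$.
\end{lem}

\begin{proof}
Derivatives in $v$ commute with $\Ic$ and with the coefficients. So
$(\Ic D)^lF$ is a sum of at most $C^l$ expressions as in \eqref{eq:words},
with $F$ replaced by a derivative of some order $j\le2l$. For $v$ in a
compact set and any $R>0$, Cauchy's estimate bounds that derivative by
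$C_R\,j!R^{-j}\le C_R\max\{1,(2l)!R^{-2l}\}$. Hence
$$
|(\Ic D)^lF|\le C_R\,C^l\bigl((l!)^{-2}+(2/R)^{2l}\bigr),
$$
with $C$ independent of $R$. For large $R$ this is summable. Thus
$\sum_l(\Ic D)^lF$ converges locally uniformly, and defines a two-sided
inverse.
\end{proof}

\begin{cor}\label{cor:entire}
The map $u\mapsto(u,\bd_zu)|_{z=0}$ is a bijection from $\Ec_0$ onto the
pairs $(f,g)$ of entire functions on $\C^2$.
\end{cor}

\begin{proof}
The inverse is $u=(1-\Ic M)^{-1}(f+zg)$, with $\Ic$ as in (a).
\end{proof}

\section{Brownian motion and the splitting of eigenfunctions}\label{sect:split}

In this section and the next, $\la\in\C$ is arbitrary. As in
\cite[\S3]{BSW}, the diffusion generated by $\Lap_0$ and started at $(x,y,z)$
is
$$
Z_t=z+W_t\,,\quad X_t=x+\int_0^te^{\pp Z_s}dW^{(1)}_s\,,\quad
Y_t=y+\int_0^te^{-\qq Z_s}dW^{(2)}_s\,,
$$
with three independent standard Brownian motions. Given $W$, the variables
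$X_t$ and $Y_t$ are independent Gaussians with variances
$$
A_t=\int_0^te^{2\pp Z_s}ds\AND B_t=\int_0^te^{-2\qq Z_s}ds\,.
$$
For $|z|<R$, let $\tau=\min\bigl\{1,\inf\{t:|Z_t|=R\}\bigr\}$. A path that
leaves the slab at the bottom is very likely to accumulate a large variance
in $y$. The following lemma quantifies this.

\begin{lem}\label{lem:exit}
For real $k\ne0$, let $V=\int_0^\tau e^{2kZ_t}dt$ and
$d=|e^{-kR}-e^{kz}|/|k|$. For each $\theta\in(0,1)$, the expectation
$$
\Ex\Bigl(\mathbf 1_{[Z_\tau=-R]}\exp\frac{\theta d^2}{2V}\Bigr)
$$
is bounded as $z$ varies in a compact subset of $(-R,R)$.
\end{lem}

\begin{proof}
By It\^o's formula,
$$
\frac{e^{kZ_\tau}-e^{kz}}k=\int_0^\tau e^{kZ_t}dW_t+\frac k2\int_0^\tau e^{kZ_t}dt\,.
$$
The stochastic integral has quadratic variation $V$, and the last integral is
at most $\sqrt V$ because $\tau\le1$. For small $\ep$, the exponential
martingale inequality \cite[Ch.~IV]{RY} therefore gives
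$$
\Prob[Z_\tau=-R,\;V\le\ep]\le
2\exp\Bigl(-\frac{(d-|k|\sqrt\ep/2)^2}{2\ep}\Bigr).
$$
Fix $\theta'\in(\theta,1)$. As $d$ stays in a compact subset of $(0,\infty)$,
we get $\Prob[Z_\tau=-R,\;d^2/2V\ge s]\le2e^{-\theta's}$ for $s\ge s_0$, with
$s_0$ independent of $z$. The assertion follows.
\end{proof}

For $n\ge2$ and $\rho>0$, let
$$
\Omega_1(n,\rho)=\bigl\{|x|<\rho,\;|y|<\rho,\;|z|<n,\;
|\Im x|<(1-\tfrac1n)e^{\pp z}/\pp\bigr\}\subset\Omega_1\,,
$$
and define $\Omega_2(n,\rho)\subset\Omega_2$ by the flip. The two sets have
the same real points.

\begin{pro}\label{pro:local}
For $u\in\Ec$, there are regular functions on $\Omega_1(n,\rho)$ and on
$\Omega_2(n,\rho)$ whose sum at the real points is $u$.
\end{pro}

\begin{proof}
Let $\theta=1-1/n$. For $k=\pp$ and $k=-\qq$, the numbers $d$ of Lemma
\ref{lem:exit} are $d_1=(e^{\pp z}-e^{-\pp R})/\pp$ and
$d_2=(e^{\qq R}-e^{-\qq z})/\qq$. Since $\theta^2<\theta$, we can fix $R>n$
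so large that
\begin{equation}\label{eq:ellipse}
(\Im x)^2/d_1^2+(\Im y)^2/d_2^2\le\theta\quad\text{on }\Omega_1(n,\rho)\,,
\end{equation}
and that the flipped inequality holds on $\Omega_2(n,\rho)$. With
$\Lambda=e^{2(\pp+\qq)R}$, we have $t/\Lambda\le A_t,B_t\le\Lambda t$ for
$t\le\tau$.

Choose $\chi\in C_c^\infty(\R^2)$ equal to $1$ on the centred disk of radius
$5\Lambda\rho$. Put $f=\chi(x,y)u$, $\mu=\nu^2/2$ and $F=(\mu-\Lap_0)f$. Both
$f$ and $F$ are bounded on the slab $|z|\le R$, and $F$ vanishes over that
disk. For $g\in\{f,F\}$ and $0<t\le\tau$, define the random function
$$
G_tg(x,y)=\iint\exp\Bigl(-\frac{(x-x')^2}{2A_t}-\frac{(y-y')^2}{2B_t}\Bigr)
\frac{g(x',y',Z_t)}{2\pi\sqrt{A_tB_t}}\,dx'dy'\,.
$$
It is entire in $(x,y)$, and
\begin{equation}\label{eq:gauss}
|G_tg(x,y)|\le C\exp\Bigl(\frac{(\Im x)^2}{2A_t}+\frac{(\Im y)^2}{2B_t}\Bigr).
\end{equation}
Apply It\^o's formula to $e^{-\mu t}f(X_t,Y_t,Z_t)$ and condition on $W$,
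which determines $\tau$. At the real points of $\Omega_1(n,\rho)$ we obtain
\begin{equation}\label{eq:ito}
u(x,y,z)=\Ex\bigl(e^{-\mu\tau}G_\tau f(x,y)\bigr)
+\Ex\int_0^\tau e^{-\mu t}G_tF(x,y)\,dt\,.
\end{equation}

Consider the second term. For complex $|x|<\rho$ and real $x'$ we have
$\Re(x-x')^2\ge x'^2/2-3\rho^2$, and likewise for $y$. On the support of $F$,
the exponent in $G_tF$ thus has real part at most
$$
-\frac{x'^2+y'^2}{4\Lambda t}+\frac{3\rho^2\Lambda}t
\le-\frac{x'^2+y'^2}{8\Lambda t}\,.
$$
So $|G_tF|$ is bounded by a non-random constant when $|x|,|y|<\rho$.

We divide the first term of \eqref{eq:ito} into three parts. On the event
$[\,|Z_\tau|<R\,]$ we have $\tau=1$, so \eqref{eq:gauss} again gives a
non-random bound. On $[Z_\tau=-R]$, by \eqref{eq:ellipse} and
\eqref{eq:gauss},
$$
|G_\tau f|\le C\exp\frac{\theta d_1^2}{2A_\tau}+C\exp\frac{\theta d_2^2}{2B_\tau}
\quad\text{on }\Omega_1(n,\rho)\,.
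$$
Lemma \ref{lem:exit}, used with a slightly larger $\theta$, shows that this
part is uniformly integrable. By the flip, the part on $[Z_\tau=R]$ is
uniformly integrable on $\Omega_2(n,\rho)$.

By the theorems of Fubini and Morera, all four expectations are holomorphic
in $(x,y)$ on the respective sets. They are also jointly continuous. Indeed,
at any given $z$, almost surely the exit time of $z+W$ from $(-R,R)$ differs
from $1$, and both that time and the exit point are continuous in $z$. The
part on $[Z_\tau=R]$ is our second function, and the sum of the other three
is the first.
\end{proof}

\begin{thm}\label{thm:split}
For every $\la\in\C$, we have $\Ec=\Ec_1+\Ec_2$ and $\Ec_1\cap\Ec_2=\Ec_0$.
\end{thm}

\begin{proof}
The second identity comes from Lemma \ref{lem:cross}. Let $u\in\Ec$.

\smallskip\noindent
\emph{Step 1: $u\in\Ac_1+\Ac_2$.} We use the Mittag-Leffler procedure. Put
$$
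\delta_n=\tfrac12\min\{1,e^{-\pp n}/\pp,e^{-\qq n}/\qq\}\AND
\rho_n=16n^2/\delta_n\,.
$$
The sets $\Omega_{i,n}=\Omega_i(n,\rho_n)$ increase to $\Omega_i$. Let
$v_{i,n}$ be the functions on them given by Proposition \ref{pro:local}. The
differences $v_{1,n+1}-v_{1,n}$ and $v_{2,n}-v_{2,n+1}$ agree at the real
points. Apply Lemma \ref{lem:cross} with $\delta_n/2$ and $\rho_n/2$. The
common Taylor coefficients are continuous in $z$ and bounded by
$C_n(2n)^{-j-k}$ for $|z|\le n-1$. So the Taylor series converges uniformly
on $K_n=\{|x|,|y|\le n,\;|z|\le n-1\}$. It represents the respective
difference on $K_n\cap\Omega_{i,n}$, since the sections with fixed $z$ are
convex.

Take a partial sum $\pi_n$ with error at most $2^{-n}$ on $K_n$, and extend
its coefficients continuously to all $z\in\R$. Then the limits
$$
v_1=\lim_{n\to\infty}\Bigl(v_{1,n}-\sum_{k=2}^{n-1}\pi_k\Bigr)\AND
v_2=\lim_{n\to\infty}\Bigl(v_{2,n}+\sum_{k=2}^{n-1}\pi_k\Bigr)
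$$
exist locally uniformly on $\Omega_1$ and $\Omega_2$, and $u=v_1+v_2$.

\smallskip\noindent
\emph{Step 2: correction of the summands.} Let $\Ic$ be as in (a). Put
$\phi_i=v_i-\Ic Mv_i$ and
$$
\psi_i=\phi_i-(1-z)\,\phi_i|_{z=0}-z\,\phi_i|_{z=1}\,.
$$
Since $u-\Ic Mu$ is affine in $z$, we have $\psi_1=-\psi_2$ on $\Sol$. For
each compact interval of heights there is $\delta>0$ such that $\psi_1$ is
regular for $|x|<\delta$, $y\in\C$, and $\psi_2$ is regular for $x\in\C$,
$|y|<\delta$. Lemma \ref{lem:cross} yields $\psi_1\in\Ac_0$. By Lemma
\ref{lem:volterra}, $\psi_1=g-\Ic Mg$ for some $g\in\Ac_0$.

Let $u_1=v_1-g$. Then $u_1-\Ic Mu_1=\phi_1-\psi_1$ is affine in $z$, so that
$\bd_z^2u_1=Mu_1$. Hence $u_1\in\Ec_1$ and $u-u_1=v_2+g\in\Ec_2$.
\end{proof}

\begin{rmk}
The Poisson kernel $e^{\nu z}(\pp^2x^2+e^{2\pp z})^{-1/2-\nu/\pp}$ belongs to
$\Ec_1$ and blows up at $x=\pm\im e^{\pp z}/\pp$. As the splitting is unique
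modulo $\Ec_0$, this function and its flipped version show that neither
summand can be omitted, and that neither strip can be widened.
\end{rmk}

\section{Poisson transforms of hyperfunctions}\label{sect:poisson}

We now parametrise $\Ec_1$. We follow the method of {\sc Vekua}~\cite{Ve} for
elliptic equations in the plane, treating $\bd_y^2$ as part of a coefficient.
Put $\beta=\frac12+\nu/\pp$ and
$$
\omega=\pp x+\im e^{\pp z},\quad\omega'=\pp x-\im e^{\pp z},\quad
\zeta=\frac{\omega-\im}{\omega+\im}\,,\quad
\zeta'=\frac{\omega'+\im}{\omega'-\im}\,.
$$
We regard $\omega$ and $\omega'$ as independent variables in the upper and
lower half planes, so that $(\zeta,\zeta')$ ranges over $\DD^2$. The plane
$\Hb(\pp)$ is the set $\zeta'=\bar\zeta$. The function $e^{\pp z}$ extends as
$$
w=\frac{\omega-\omega'}{2\im}=\frac{1-\zeta\zeta'}{(1-\zeta)(1-\zeta')}\,,
\qquad\Re w>0\,.
$$
All powers below are principal ones. For $U=w^{1/2}u$, direct computation
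turns $\Delta u=\nu^2u$ into
\begin{equation}\label{eq:halfplane}
\bd_\omega\bd_{\omega'}U=DU\,,\qquad
D=\frac1{4w^2}\bigl(\beta(\beta-1)-\pp^{-2}w^{-2\qq/\pp}\bd_y^2\bigr),
\end{equation}
or equivalently,
\begin{equation}\label{eq:disk}
\bd_\zeta\bd_{\zeta'}U=c_0U+c_1\bd_y^2U\,,\quad
c_0=\frac{\beta(\beta-1)}{(1-\zeta\zeta')^2}\,,\quad
c_1=\frac{-w^{-2\qq/\pp}}{\pp^2(1-\zeta\zeta')^2}\,.
\end{equation}
For functions independent of $y$, the next statement is the known extension
of eigenfunctions to the crown $\DD^2$ of the hyperbolic plane; see
{\sc Kr\"otz and Schlichtkrull}~\cite{KS}.

\begin{pro}\label{pro:crown}
We have $u\in\Ec_1$ if and only if $U$ extends to a holomorphic solution of
\eqref{eq:disk} on $\DD^2\times\C$.
\end{pro}

\begin{proof}
On $\Omega_1$ we have $\Im\omega>0>\Im\omega'$, so the condition is
sufficient. Conversely, let $u\in\Ec_1$. Then $Mu\in\Ac_1$. Suppressing $x$
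and $y$, we have
$$
\bd_zu(z)=u(z+1)-u(z)-\int_z^{z+1}(z+1-t)\,Mu(t)\,dt\,.
$$
Since the strips widen with the height, this shows that $\bd_zu\in\Ac_1$.

Fix $w_0>0$ and $S=\{|\Im s|<w_0\}$. The values $f$ of $U$ and $g$ of
$\bd_wU$ at $w=w_0$ are holomorphic functions of $(\pp x,y)\in S\times\C$.
With $s=\omega-\im w_0$ and $s'=\omega'+\im w_0$, let
$$
U_0(s,s',y)=\frac{f(s,y)+f(s',y)}2+\frac1{2\im}\int_{s'}^sg(t,y)\,dt\,.
$$
By case (c) of Lemma \ref{lem:volterra}, $(1-\Ic D)^{-1}U_0$ is a holomorphic
solution of \eqref{eq:halfplane} on $S^2\times\C$. Since
$\bd_w=\im(\bd_s-\bd_{s'})$, its Cauchy data on $w=w_0$ are $f$ and $g$.
Analytic solutions are determined by these data, so it coincides with $U$ at
the real points with $0<w<2w_0$. Thus $U$ extends to
$\{0<\Im\omega<2w_0,\;-2w_0<\Im\omega'<0\}\times\C$. These extensions are
compatible by the identity theorem, and we let $w_0\to\infty$.
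\end{proof}

A \emph{hyperfunction} $T$ on the unit circle is given by a sequence
$(t_n)_{n\in\mathbb Z}$ with $t_n=O(e^{\ep|n|})$ for every $\ep>0$. It acts
on functions holomorphic near the circle by
$\langle T,\sum f_nb^n\rangle=\sum t_nf_n$. It is a distribution when $t_n$
grows at most polynomially. An \emph{entire family} $T(y)$ is given by entire
functions $t_n(y)$ that are $O(e^{\ep|n|})$ locally uniformly in $y$, for
every $\ep>0$. Its derivatives $T^{(k)}(y)$ are taken coefficientwise.

With $\Ic$ as in (b), let $J=\sum_{l\ge0}(\Ic c_0)^l\,\Ic c_1$. Then $JF$
solves $(\bd_\zeta\bd_{\zeta'}-c_0)JF=c_1F$ and vanishes on the axes
$\zeta\zeta'=0$. The expansion of $J^k$ contains at most $2^l$ products of
each length $l\ge k$. By \eqref{eq:words}, on each centred closed bidisk in
$\DD^2$,
\begin{equation}\label{eq:J}
\|J^kF\|\le C^k(k!)^{-2}\,\|F\|\,.
\end{equation}
For $|b|=1$, define
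$$
\begin{gathered}
\Pi_0(\zeta,\zeta';b)=\frac{(1-\zeta\zeta')^\beta}{(1-\zeta/b)^\beta(1-\zeta'b)^\beta}\,,
\qquad\Pi_k=J^k\Pi_0\,,\\
P_k\bigl((x,z),b\bigr)=e^{-(\ab+\pp/2)z}\,\Pi_k(\zeta,\bar\zeta;b)\,.
\end{gathered}
$$
We have $\bd_\zeta\bd_{\zeta'}\Pi_0=c_0\Pi_0$, and $P_0$ is the Poisson
kernel of \cite[Lemma 5.3]{BSW}: for $b=1$ and for $b=(\xi-\im)/(\xi+\im)$,
$\xi\in\R$, the function $e^{\ab z}P_0$ equals
\begin{equation}\label{eq:kernels}
e^{\nu z}\AND e^{\nu z}\Bigl(\frac{\xi^2+1}{(\xi-\pp x)^2+e^{2\pp z}}\Bigr)^\beta,
\end{equation}
respectively. The \emph{Poisson transform} of an entire family $T$ is
$$
\Pc_1T(x,y,z)=\sum_{k=0}^\infty
\bigl\langle T^{(2k)}(y),P_k\bigl((x,z),\cdot\bigr)\bigr\rangle\,.
$$
The flip defines the kernels $Q_k$ and the transform $\Pc_2$, so that
\eqref{eq:rep} is $\Pc_1T_1+\Pc_2T_2$.

\begin{pro}\label{pro:bijection}
The series converges locally uniformly, and $\Pc_i$ is a bijection from the
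entire families onto $e^{-\ab z}\Ec_i$, for $i=1,2$.
\end{pro}

\begin{proof}
Let $i=1$. For $|\zeta|,|\zeta'|\le\rho<1$, the kernels $\Pi_k$ are
holomorphic in $b$ on $\rho<|b|<1/\rho$. Their Laurent coefficients therefore
decay geometrically, uniformly in $(\zeta,\zeta')$. It follows that
$F=\langle T(y),\Pi_0\rangle$ is holomorphic on $\DD^2\times\C$ and that
$\langle T^{(2k)}(y),\Pi_k\rangle=J^k\bd_y^{2k}F$. By \eqref{eq:J} and
Cauchy's estimate, this term is locally bounded by $C_R(4C/R^2)^k$ for every
$R$. So $U=\sum_kJ^k\bd_y^{2k}F$ converges locally uniformly.

Since $U=F+J\bd_y^2U$, the function $U$ solves \eqref{eq:disk} and agrees
with $F$ on the axes. With $\beta_n=\beta(\beta+1)\cdots(\beta+n-1)/n!$, this
means that
$$
U(\zeta,0,y)=\sum_{n\ge0}\beta_nt_{-n}(y)\,\zeta^n\AND
U(0,\zeta',y)=\sum_{n\ge0}\beta_nt_n(y)\,\zeta'^n\,.
$$
As $\Re\beta\ge1/2$, we have $\beta_n\ne0$ and $|\beta_n|^{1/n}\to1$. Hence
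entire families correspond bijectively to pairs of holomorphic functions on
$\DD\times\C$ that agree on $\{0\}\times\C$. Finally, a holomorphic solution
of \eqref{eq:disk} that vanishes on the axes satisfies
$U=\Ic(c_0+c_1\bd_y^2)U$, and is zero by Lemma \ref{lem:volterra}. Thus every
holomorphic solution comes from exactly one $T$, and Proposition
\ref{pro:crown} completes the proof.
\end{proof}

Together with Theorem \ref{thm:split}, this proves the following.

\begin{thm}\label{thm:helgason}
For every $\la\in\C$, the $\la$-eigenfunctions of $\Lap_\ab$ on
$\Sol(\pp,\qq)$ are precisely the functions
$$
h=\Pc_1T_1+\Pc_2T_2\,,
$$
where $T_1$ and $T_2$ are entire families of hyperfunctions. The pairs that
represent $0$ are $(\Pc_1^{-1}h_0,-\Pc_2^{-1}h_0)$, where $e^{\ab z}h_0$
ranges over the space $\Ec_0$ of Corollary \ref{cor:entire}.
\end{thm}

\section{Eigenfunctions of exponential growth}\label{sect:exp}

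We shall use the classical results for one plane in this form. For
$\Re\beta\ge1/2$, every $\la$-eigenfunction on $\Hb(\pp)$ equals
$\langle T,P_0\rangle$ for a unique hyperfunction $T$
\cite[Introduction, \S4]{He}. If it has exponential growth, then $T$ is a
distribution; see \cite{Le} and \cite[Thm.~12.2]{BS}. The induction in the
next proof is like the one used for polyharmonic functions by
{\sc Picardello, Salvatori and Woess}~\cite{PSW}.

\begin{lem}\label{lem:poly}
Let $m,n\ge1$. A $\la$-eigenfunction satisfies $\bd_x^m\bd_y^nh=0$ if and
only if $h=\Pc_1T_1+\Pc_2T_2$ for polynomials with $\deg T_1<n$ and
$\deg T_2<m$. If moreover $h$ has exponential growth, then their coefficients
can be chosen to be distributions.
\end{lem}

\begin{proof}
The ``if'' part is clear. Suppose that $\bd_x^m\bd_y^nu=0$, and let
$v=\sum_{k<n}\bd_y^ku(x,0,z)\,y^k/k!$. Then $\bd_y^nv=0$ and
$\bd_x^m(u-v)=0$. Therefore
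$$
g=(\Delta-\nu^2)v=-(\Delta-\nu^2)(u-v)
$$
is a polynomial of degree less than $m$ in $x$ and less than $n$ in $y$, with
coefficients depending on $z$. Solve $\bd_z^2f=Mf+g$ within this space of
polynomials, with zero initial data at $z=0$. This is a triangular linear
system with $\bd_z^2-\nu^2$ on the diagonal. Then $u_1=v-f$ and $u_2=u-u_1$
lie in $\Ec$, and $\bd_y^nu_1=\bd_x^mu_2=0$. If $u$ has exponential growth,
then so do $v$, $g$ and $f$, hence also $u_1$ and $u_2$.

Let $d$ be the degree of $e^{-\ab z}u_1$ in $y$. Its leading coefficient is
an eigenfunction on $\Hb(\pp)$, say $\langle T,P_0\rangle$. Subtracting
$\Pc_1(y^dT)$ lowers the degree, and induction gives $T_1$. We obtain $T_2$
in the same way. To carry exponential growth through the induction, we need
the following.

\smallskip\noindent
\emph{Claim.} If $T$ is a distribution, then $\Pc_1(y^dT)$ has exponential
growth.

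\smallskip
For holomorphic $F$ on $\DD^2$, put
$\|F\|_N=\sup|F|\,(1-|\zeta|)^N(1-|\zeta'|)^N$. Call $F$ moderate if one of
these norms is finite. Since $T$ has finite order, $\langle T,\Pi_0\rangle$
is moderate. From $|1-\zeta\zeta'|^2\ge(1-|\zeta|)(1-|\zeta'|)$ we see that
$c_1$ is moderate and that $\|c_0\|_1\le|\beta(\beta-1)|$. Also,
$\|\Ic F\|_N\le N^{-2}\|F\|_{N+1}$. For large $N$, the operator $\Ic c_0$ is
thus a strict contraction, and so $J$ preserves moderate functions. Since
$(1-|\zeta|)^{-1}\le e^{\pp r}$ on $\Sol$, the claim follows.
\end{proof}

The Fourier transform in $(x,y)$ turns $-\Delta$ into the operators
$$
H_{\xi,\eta}=-\bd_z^2+V\,,\qquad V=\xi^2e^{2\pp z}+\eta^2e^{-2\qq z}\,.
$$
For $\pp=\qq$, these are the modified Mathieu operators of \cite{BDV}.

\begin{pro}\label{pro:fourier}
If $\la\notin(-\infty,\la_{\min})$ and $u\in\Ec$ has exponential growth, then
$\bd_x^L\bd_y^Lu=0$ for some $L$.
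\end{pro}

\begin{proof}
Let $(\xi,\eta)$ vary in a compact subset of $\{\xi\eta\ne0\}$. The
self-adjoint operator $H=H_{\xi,\eta}$ on $L^2(\R)$ is bounded below by
$\min\{\xi^2,\eta^2\}>0$. Since $-\nu^2\notin(0,\infty)$, the resolvent
$(H+\nu^2)^{-1}$ exists and is uniformly bounded.

Let $\Wc$ be the Fr\'echet space of functions $f$ with
$\|e^{N|z|}f\|_2<\infty$ for all $N$. Take $g\in\Wc$,
$f=(H+\nu^2)^{-1}g$ and $\gamma=\min\{e^{N|z|},k\}$. Multiply the equation
for $f$ by $\gamma^2\bar f$, integrate and take real parts. Since
$|\gamma'|\le N\gamma$, this gives the Agmon-type estimate
$$
\|(\gamma f)'\|_2^2+\int\bigl(V+\Re(\nu^2)-N^2\bigr)\gamma^2|f|^2\,dz
\le\|\gamma g\|_2\,\|\gamma f\|_2\,.
$$
The bracket exceeds $1$ outside a compact interval. Hence
$\|\gamma f\|_2\le C\|\gamma g\|_2$, with $C$ independent of $k$. Letting
$k\to\infty$, we see that the resolvents are equicontinuous on $\Wc$.
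Multiplication by $e^{2\pp z}$ or $e^{-2\qq z}$ is continuous on $\Wc$. So
the resolvent identity shows that $f$ is a smooth $\Wc$-valued function of
$(\xi,\eta)$. The same holds for $f''=(V+\nu^2)f-g$, and then for $f'$.

For $\theta\in C_c^\infty(\{\xi\eta\ne0\})$ and $g\in C_c^\infty(\R)$, put
$$
\Phi(x,y,z)=\iint e^{\im(\xi x+\eta y)}\,\theta(\xi,\eta)\,
\bigl((H_{\xi,\eta}+\nu^2)^{-1}g\bigr)(z)\,d\xi\,d\eta\,.
$$
Then $(\nu^2-\Delta)\Phi=\check\theta(x,y)\,g(z)$, where
$\check\theta=\iint e^{\im(\xi x+\eta y)}\theta\,d\xi\,d\eta$. The function
$\Phi$ and its derivatives up to order two are integrable against every
weight $e^{N|z|}(1+|x|+|y|)^N$. We may therefore integrate by parts, and get
$\iiint u\,\check\theta g\,dx\,dy\,dz=0$.

Thus, for each $z$, the Fourier transform of $u(\cdot,\cdot,z)$ is supported
in $\{\xi\eta=0\}$. By the growth bound, its order is less than some $L$ that
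does not depend on $z$. It is then annihilated by $(\xi\eta)^L$, whose
derivatives of order less than $L$ vanish on the support
\cite[Thm.~2.3.3]{Ho}.
\end{proof}

\begin{thm}\label{thm:exp}
Let $\la\in\C\setminus(-\infty,\la_{\min})$. A $\la$-eigenfunction has
exponential growth if and only if it equals $\Pc_1T_1+\Pc_2T_2$, where $T_1$
and $T_2$ are polynomials with distributions as coefficients.

For each real $\la<\la_{\min}$, there is a $\la$-eigenfunction with
$e^{\ab z}h$ bounded that has no representation with polynomial $T_1$, $T_2$.
\end{thm}

\begin{proof}
The first part follows from Proposition \ref{pro:fourier}, Lemma
\ref{lem:poly} and the claim in its proof.

For $\xi>0$, the operator $H_{\xi,\xi}$ has discrete spectrum. By the
variational principle, its lowest eigenvalue is at least $\xi^2$, tends to
$0$ with $\xi$, and is a concave, hence continuous, function of $\xi^2$. If
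$\la<\la_{\min}$, it equals $-\nu^2>0$ for some $\xi$. The associated
eigenfunction $c(z)$ is bounded, and $u=c(z)\cos(\xi x)\cos(\xi y)$ lies in
$\Ec$. No derivative $\bd_x^m\bd_y^nu$ vanishes identically.
\end{proof}

\section{The sharp condition for splitting on $\Sol(\pp,\qq)$}\label{sect:main}

Fix $\la\notin(-\infty,\la_{\min})$ and integers $m,n\ge1$. Put
$$
\kappa=\Re\nu+\min\{m\pp,n\qq\}\,,\qquad
\Gamma(r)=\begin{cases}(1+r)\,e^{\kappa r},&\text{if }\nu=0\text{ and }m\pp\ne n\qq\,,\\
e^{\kappa r},&\text{otherwise.}\end{cases}
$$
Let $\ell(t)=1+t$ if $\nu=0$, and $\ell(t)=1$ otherwise. We write
$u_-=\max\{-u,0\}$, and consider two alternative hypotheses on $u\in\Ec$, as
$r\to\infty$:
\begin{align}
&|u|=o\bigl(\Gamma(r)\bigr);\tag{A}\\
&\la\text{ and }u\text{ are real, and }\;u_-=o\bigl(\Gamma(r)\bigr).\tag{B}
\end{align}
Under (B), $u$ itself may be larger than $o(\Gamma)$, as the Poisson kernels
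show. We first prove that suitable horizontal means are small nevertheless.

\begin{pro}\label{pro:means}
Under \emph{(A)} or \emph{(B)}, $u$ has exponential growth. Let
$\varphi(y)=(1+y^2)^{-N}$ with $N$ large. Then, as $t\to+\infty$,
$$
\sup_{|x|\le e^{\pp t}}\int|u(x,y,t)|\,\varphi(y)\,dy=o\bigl(\Gamma(t)\bigr).
$$
\end{pro}

\begin{proof}
Let $B_t\subset\Hb(\pp)$ be the ball of fixed radius $R\ge3$ around $(0,t)$.
For $(x,z)\in B_t$, Lemma \ref{lem:metric} gives
$t-R\le r\le t+R+1+\frac2\qq\log(1+|y|)$. Moreover,
$\Gamma(t+s)\le\Gamma(t)e^{(\kappa+1)s}$ for $s\ge0$. So if $N$ is large
(independently of $R$), then
\begin{equation}\label{eq:mean}
|v|=o\bigl(\Gamma(r)\bigr)\quad\text{implies}\quad
\sup_{B_t}\int|v|\,\varphi\,dy=o\bigl(\Gamma(t)\bigr).
\end{equation}
This settles case (A).

Assume (B), so that $\nu\ge0$. For a suitable $C$ and all $s\ge0$, the
function $u+C\,\Gamma(s+2)\cosh(\nu z)$ of $\Ec$ is positive on the ball
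$r\le s+2$. Harnack's inequality on unit balls has a uniform constant by left
invariance. Chaining it along geodesics from $\of$ gives $u\le Ce^{Cs}$ for
$r\le s$. Thus $u$ has exponential growth.

Let $\Delta_1=e^{2\pp z}\bd_x^2+\bd_z^2$, and fix $\gamma$ with
$e^\nu<\gamma<e^\kappa$.

\smallskip\noindent
\emph{Claim.} There are $R\ge3$, $\ep\in(0,1)$ and $C$ such that every
positive $C^2$-function $F$ on $B_t$ with $|(\Delta_1-\nu^2)F|\le\ep F$
satisfies
$$
F(0,t+1)\le\gamma F(0,t)\AND F(x,t)\le CF(0,t)\;\text{ for }|x|\le e^{\pp t}\,.
$$
By invariance we may take $t=0$. The second estimate is Harnack's inequality
for equations with a bounded potential \cite[Thm.~8.20]{GT}. Suppose that the
first fails for $R=k$ and $\ep=1/k$, for every $k\ge3$. Normalise the
counterexamples by $F(0,0)=1$. By Harnack's inequality and interior
estimates, a subsequence converges locally uniformly to a positive solution
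of $\Delta_1F=\nu^2F$ on $\Hb(\pp)$ with $F(0,1)\ge\gamma$. This solution is
an integral of the kernels \eqref{eq:kernels} against a positive measure
\cite[\S5]{BSW}. So $e^{-\nu z}F$ is non-increasing in $z$, and
$F(0,1)\le e^\nu$. This contradiction proves the claim.

\smallskip
For large $N$, let $f=\int u\varphi\,dy$ and $g=\int|u|\varphi\,dy$, which
are functions on $\Hb(\pp)$. Since $|\varphi''|\le C\varphi$,
$$
|(\Delta_1-\nu^2)f|=e^{-2\qq z}\Bigl|\int u\varphi''dy\Bigr|\le Ce^{-2\qq z}g\,.
$$
By \eqref{eq:mean}, $\delta(t)=1+\sup_{B_t}\int u_-\varphi\,dy$ is
$o(\Gamma(t))$. On $B_t$ we have
$$
F:=f+3\delta(t)\,e^{\nu(z-t+R)}\ge f+3\delta(t)>g\,.
$$
So the claim applies to $F$ when $t$ is large, and gives
$f(0,t+1)\le\gamma f(0,t)+C\delta(t)$. Since
$\Gamma(t+1)\ge e^\kappa\Gamma(t)$, the continuous function
$\alpha(t)=\max\{f(0,t),0\}/\Gamma(t)$ satisfies
$$
\alpha(t+1)\le\gamma e^{-\kappa}\alpha(t)+o(1)\,.
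$$
Hence $\alpha(t)\to0$. For $|x|\le e^{\pp t}$, we conclude that
$g(x,t)\le CF(0,t)=o(\Gamma(t))$.
\end{proof}

We need the Bessel functions
$$
K(\eta,z)=K_{\nu/\qq}\bigl(|\eta|e^{-\qq z}/\qq\bigr)\AND
I(\eta,z)=I_{\nu/\qq}\bigl(|\eta|e^{-\qq z}/\qq\bigr),\quad\eta\ne0\,.
$$
They solve
\begin{equation}\label{eq:bessel}
\bd_z^2c=(\nu^2+\eta^2e^{-2\qq z})\,c\,,
\end{equation}
and their Wronskian in $z$ is a non-zero constant. The following facts are
standard \cite[Ch.~10]{NIST}. As $z\to-\infty$, $KI$ is bounded and $K$ is
asymptotic to a positive increasing function of $z$. In that limit, $K$,
$\bd_zK$ and their $\eta$-derivatives decay faster than any exponential,
locally uniformly in $\eta$. As $z\to+\infty$, $I$ is bounded and
\begin{equation}\label{eq:Klimit}
\frac{K(\eta,z)}{\ell(z)e^{\nu z}}\to C_\nu\,|\eta|^{-\nu/\qq}
\quad\text{in }C^\infty(\R\setminus\{0\})\,,\quad C_\nu\ne0\,.
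\end{equation}

\begin{thm}\label{thm:main}
Let $\la\in\C\setminus(-\infty,\la_{\min})$, and let $h$ be a
$\la$-eigenfunction such that $u=e^{\ab z}h$ satisfies \emph{(A)} or
\emph{(B)}. Then
$$
h=\Pc_1T_1+\Pc_2T_2\,,\qquad\deg T_1<n\,,\quad\deg T_2<m\,,
$$
where $T_1$ and $T_2$ are polynomials with distributions as coefficients. In
particular, for $m=n=1$,
$$
h(x,y,z)=h_1(x,z)+h_2(y,-z)\,,
$$
where $h_1$ and $h_2$ are $\la$-eigenfunctions on $\Hb(\pp)$ and $\Hb(\qq)$.

For every choice of $\pp,\qq,\ab,\la,m,n$, the conclusion fails if $o$ is
replaced by $O$ in \emph{(A)} or, for real $\la$, in \emph{(B)}.
\end{thm}

\begin{proof}
By Proposition \ref{pro:means} and Lemma \ref{lem:poly}, we have to show that
$\bd_x^m\bd_y^nu=0$. Let $v=\bd_x^j\bd_y^ku$ with $j\ge m$ and $k\ge n$, and
suppose that $v$ does not depend on $x$. Choose
$\psi\in C_c^\infty((-1,1))$ with integral $1$. For every Schwartz function
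$\phi$, integration by parts and Proposition \ref{pro:means} give, as
$t\to+\infty$,
\begin{equation}\label{eq:test}
\begin{aligned}
\int v(y,t)\phi(y)\,dy
&=\pm e^{-(j+1)\pp t}\iint u(x,y,t)\,\psi^{(j)}(e^{-\pp t}x)\,\phi^{(k)}(y)\,dx\,dy\\
&=o\bigl(e^{-m\pp t}\Gamma(t)\bigr)=o\bigl(\ell(t)e^{t\Re\nu}\bigr).
\end{aligned}
\end{equation}

\noindent
\emph{Step 1: if $v$ depends only on $z$, then $v=0$.} By \eqref{eq:test} and
its flipped version, $v(t)=o(e^{-m\pp t}\Gamma(t))$ and
$v(-t)=o(e^{-n\qq t}\Gamma(t))$. If $\Re\nu>0$, then $v$ is a combination of
$e^{\pm\nu z}$ that is $o(e^{|z|\Re\nu})$ at both ends. If $\nu=0$, then $v$
is affine and tends to $0$ at one end at least. In both cases, $v=0$.

\smallskip\noindent
\emph{Step 2: if $v$ does not depend on $x$, then $v=0$.} Let
$\wh v(\eta,z)$ be the Fourier transform in $y$, restricted to $\eta\ne0$. It
is a distribution in $\eta$ which solves \eqref{eq:bessel}. Together with
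$\bd_z\wh v$, it has bounded order and grows at most exponentially in $|z|$.
The Wronskian $K\bd_z\wh v-\wh v\,\bd_zK$ is independent of $z$, and tends to
$0$ as $z\to-\infty$. So it vanishes. It follows that
$\wh v=\sigma(\eta)K(\eta,z)$, where the distribution $\sigma$ is a constant
multiple of the Wronskian of $\wh v$ and $I$. Comparing \eqref{eq:Klimit}
with \eqref{eq:test}, we get $\sigma=0$.

Hence $v$ is a polynomial in $y$ of bounded degree. If $v\ne0$, one of its
$y$-derivatives is a non-zero function of $z$ alone, contrary to Step 1.

\smallskip\noindent
\emph{Step 3.} By Proposition \ref{pro:fourier}, $\bd_x^L\bd_y^Lu=0$ for some
$L\ge\max\{m,n\}$. Step 2 lowers the order in $x$ one unit at a time, until
$\bd_x^m\bd_y^Lu=0$. Its flipped version then gives $\bd_x^m\bd_y^nu=0$.

\smallskip
For sharpness, we construct $u\in\Ec$ with $|u|\le C\,\Gamma(r)$ and
$\bd_x^m\bd_y^nu\ne0$. It will be real when $\la$ is real. By the flip, we
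may assume that $m\pp\le n\qq$.

\smallskip\noindent
\emph{Case 1: $\nu\ne0$ or $m\pp<n\qq$.} Take $\eta=1$ in \eqref{eq:bessel},
and write $K(z)$, $I(z)$ accordingly. Let $G(\cdot,t)$ be the solution with
value $0$ and derivative $1$ at $t$. It is a fixed multiple of
$K(z)I(t)-I(z)K(t)$. Define
$$
f_0=K\,,\qquad f_j(z)=-\int_{-\infty}^zG(z,t)\,e^{2\pp t}f_{j-1}(t)\,dt\,.
$$
For $t\le z$ and $z$ near $-\infty$, we have $|G(z,t)K(t)|\le C|K(z)|$. By
induction, the integrals converge and $f_j=O(|K|)$ at $-\infty$. Thus
$$
u=\cos y\sum_{0\le j\le m/2}f_j(z)\,\bd_x^{2j}(x^m)
$$
lies in $\Ec$, and $\bd_x^m\bd_y^nu\ne0$.

For $z\ge0$, every solution of \eqref{eq:bessel} is $O(\ell(z)e^{z\Re\nu})$.
This applies to the part $t<0$ of the integral defining $f_j$. For
$0\le t\le z$, Gronwall's lemma gives
$|G(z,t)|\le Ce^{(\Re\nu+\pp)(z-t)}$, because $e^{-2\qq z}$ is integrable on
$[0,\infty)$. Induction yields
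$|f_j(z)|\le C\ell(z)e^{(\Re\nu+2j\pp)z}$ for $z\ge0$. Since $|z|\le r$ and
$|x|\le e^{\pp r}/\pp$, we obtain
$|u|\le C\ell(r)e^{(\Re\nu+m\pp)r}=C\,\Gamma(r)$.

\smallskip\noindent
\emph{Case 2: $\nu=0$ and $m\pp=n\qq$.} We use an ansatz like that of
\cite{GS}. Let $f_{00}=1$, and solve recursively
$$
f_{jk}''=-e^{2\pp z}f_{j-1,k}-e^{-2\qq z}f_{j,k-1}\,,
$$
where terms with a negative index are zero. We can take
$f_{jk}=e^{2(j\pp-k\qq)z}\pi_{jk}(z)$ with real polynomials $\pi_{jk}$ that
are constant when $jk=0$. Then
$u=\sum_{j,k}f_{jk}(z)\,\bd_x^{2j}\bd_y^{2k}(x^my^n)$ lies in $\Ec$, and
$\bd_x^m\bd_y^nu=m!\,n!$. By Lemma \ref{lem:metric}(ii), the term with index
$(j,k)$ is bounded by
$$
C(1+E)^{m+n}e^{m\pp(r-E)}\cdot
|\pi_{jk}(z)|\,e^{-2j\pp(H_+-z)-2k\qq(H_-+z)}\,.
$$
The first factor is at most $Ce^{m\pp r}$. The second is bounded: this is
clear if $jk=0$, and otherwise follows from $(H_+-z)+(H_-+z)\ge|z|$.
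\end{proof}

\begin{cor}\label{cor:LB}
Let $h$ be real and harmonic for the Laplace--Beltrami operator of
$\Sol(\pp,\qq)$. If
$$
h\ge-o\bigl(e^{\min\{\pp,\qq\}\,r}\bigr),
$$
then $h$ splits as in \eqref{eq:split}. This is false with $O$ in place of
$o$.
\end{cor}

\begin{proof}
Here $\nu=|\ab|=|\qq-\pp|/2$. As $|z|\le r$, hypothesis (B) holds with
$m=n=1$. If $\pp=\qq$, then $xy$ is $O(e^{\pp r})$ by Case 2 above. If
$\pp<\qq$, then $e^{-\ab z}K(z)$ is bounded, so that the harmonic function
$e^{-\ab z}K(z)\,x\cos y$ is $O(e^{\pp r})$. Neither function splits. For
$\pp>\qq$, apply the flip.
\end{proof}

\begin{rmk}
Theorem \ref{thm:main} contains the splitting theorem of \cite{BSW},
including the signs of the summands. Let $u\ge0$. Then (B) holds with
$m=n=1$, so $u=u_1(x,z)+u_2(y,z)$ with real $u_1,u_2\in\Ec$. The function
$g(z)=\inf_xu_1(x,z)$ satisfies $-u_2\le g\le u_1$. Let $f_k$ solve
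$f''=\nu^2f$ with $f_k(\pm k)=g(\pm k)$. On the slab $|z|\le k$, both
$u_1-f_k$ and $u_2+f_k$ are bounded below, and they are non-negative on its
boundary. By optional stopping and Fatou's lemma, they are non-negative on
the slab. In particular, $(f_k)$ is locally bounded, and a subsequence
converges to a solution $f$. The summands $u_1-f$ and $u_2+f$ are
non-negative.
\end{rmk}

Two limitations should be noted. The splitting of Theorem \ref{thm:split} is
invariant under the group, but the kernels $P_k$ and $Q_k$ with $k\ge1$
depend on the choice of the origin, and we make no claim of equivariance for
$\Pc_1$ and $\Pc_2$. Also, for real $\la<\la_{\min}$, Theorem
\ref{thm:helgason} represents all eigenfunctions, but we have not
characterised the pairs $(T_1,T_2)$ that give exponential growth.

\end{document}
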